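\documentclass[10pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}

\theoremstyle{plain}
 \newtheorem{thm}{Theorem}[section]
 \newtheorem{lem}[thm]{Lemma}
 \newtheorem{prop}[thm]{Proposition}
\theoremstyle{definition}
 \newtheorem{defn}{Definition}[section]
\theoremstyle{remark}
 \newtheorem{rem}{Remark}[section]

\newcommand{\Ext}{\operatorname{Ext}}
\newcommand{\Hom}{\operatorname{Hom}}
\newcommand{\rk}{\operatorname{rk}}
\newcommand{\NS}{\operatorname{NS}}
\newcommand{\Pic}{\operatorname{Pic}}
\newcommand{\cO}{\mathcal{O}}
\newcommand{\cB}{\mathcal{B}}
\newcommand{\cZ}{\mathcal{Z}}
\newcommand{\ZZ}{\mathbb{Z}}
\newcommand{\sq}[1]{\langle #1^2\rangle}
\numberwithin{equation}{section}

\begin{document}

\title{A note on $\mu$-stable sheaves on Enriques surfaces}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We give a short proof of Yoshioka's criterion for the existence of
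$\mu$-stable sheaves and vector bundles on an Enriques surface.
We also supply a condition which the criterion needs for isotropic
Mukai vectors.
\end{abstract}

\maketitle

\section{Introduction}

Throughout, $X$ is an Enriques surface over an algebraically closed field
$k$ with $\operatorname{char}k\ne2$. The primitive Mukai vectors of Gieseker
stable sheaves on $X$ are known from work of Kim, Nuer and Yoshioka
(\cite{K2}, \cite{N}, \cite{Y2}). The same question for $\mu$-stability was
considered by Kim in rank 2 and by Nuer in rank 4. Yoshioka \cite{Y4} treated
all ranks, by the method he had developed for K3 surfaces in \cite{Y1}.
This note gives a shorter proof of his criterion.

The Mukai vector of a sheaf $E$ is
$v(E)=(\rk E,\,c_1(E),\,\chi(E)-\frac12\rk E)$, where $c_1$ is taken in
$\NS(X)/\ZZ K_X$. We put $\varrho_X=(0,0,1)$. The pairing
\[
\langle (n,D,a),(n',D',a')\rangle=(D,D')-na'-n'a
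\]
satisfies $\langle v(E),v(F)\rangle=-\chi(E,F)$ and
$\sq{v}\equiv\rk v \bmod 2$. For $v=(n,D,\frac s2)$ we put
$\ell(v)=\gcd(n,D,s)$. If $L\in\NS(X)=\Pic(X)$ lifts $D$, a sheaf
\emph{of type $(v,L)$} is one with Mukai vector $v$ and determinant $L$.

A Mukai vector of positive rank can be written as $v=(lr,l\xi,\frac s2)$ with
$l,r>0$ and $\gcd(r,\xi)=1$. Given a polarization, we say that $v$ is in
\emph{case B} (resp.\ \emph{case C}) if some Gieseker stable sheaf has a Mukai
vector $(r,\xi,a)$ of square $-1$ (resp.\ $-2$). These cases exclude each
other, by the parity of $r$. If neither occurs, $v$ is in \emph{case A}.

\begin{thm}[{cf.\ \cite[Thm.\ 1.1]{Y4}}]\label{thm:main}
Suppose that $v=(lr,l\xi,\frac s2)$ is as above with $\sq{v}\ge0$, that
$L\in\NS(X)$ lifts $l\xi$, and that the polarization $H$ is general for $v$
\textup{(}Definition \ref{defn:general}\textup{)}. A $\mu$-stable sheaf of
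type $(v,L)$ exists exactly under the following condition.
\begin{enumerate}
\item[A.] In case A: either $\sq{v}>0$, or $\sq{v}=0$ and
\begin{equation}\label{eq:iso}
\ell(v)=1,\quad\text{or}\quad
\ell(v)=2\ \text{ and }\ L\equiv\tfrac{\rk v}{2}K_X \bmod 2\NS(X).
\end{equation}
\item[B.] In case B: $\sq{v}\ge l^2$.
\item[C.] In case C: $\sq{v}\ge 2l^2$.
\end{enumerate}
When $lr>1$, the sheaf can be chosen locally free.
\end{thm}

\begin{rem}
The statement in \cite{Y4} omits \eqref{eq:iso}, but the condition is needed.
For instance, let $\xi$ be primitive with $(\xi^2)=0$. Then $v=3(2,\xi,0)$ is
in case A, and it carries no stable sheaf by \cite[Prop.\ 2.6]{Y4} itself.
We prove that \eqref{eq:iso} is necessary and sufficient.
\end{rem}

The proof in \cite{Y4} bounds the dimension of the whole locus of
$\mu$-semi-stable sheaves which are not $\mu$-stable. It has separate
estimates for properly semi-stable sheaves, multiples of isotropic vectors,
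Harder--Narasimhan strata, stable sheaves which are not $\mu$-stable, and
Jordan--H\"older filtrations of any length. For existence none of these is
needed, because we may choose the sheaf to be deformed. We choose a direct sum
of \emph{two} $\mu$-stable bundles. A nearby bundle can only be destabilized
by a deformation of one of the summands, so a single inequality suffices
(Proposition \ref{prop:sum}). Likewise we remove singularities one point at a
time (Proposition \ref{prop:free}). Case A follows by merging Jordan--H\"older
factors in pairs. Cases B and C follow together, by adding copies of the rigid
bundle one by one. We do not recover the codimension bounds of \cite{Y4}, and
we do not discuss the irreducibility results in its second part.

Counting the parameters of extensions of two stable bundles is an old device.
The closest uses of it are by Casanellas and Hartshorne \cite{CH} and, on
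unnodal Enriques surfaces, by Borisov and Nuer \cite[Thm.\ 3.2]{BN}, who
construct stable Ulrich bundles in this way. Here the summands may be
obstructed and may have different reduced Hilbert polynomials. Smoothing a
singular sheaf is also classical (see \cite{A}). Lemma \ref{lem:dim} adapts an
argument of Kim \cite{K1}. The necessity of the inequalities B and C is proved
as in \cite{Y4}, where Serre's construction is also used for $r=1$, $l=2$.

We use no result of \cite{Y4}. Like that paper, we start from the
non-emptiness theorem for Gieseker moduli spaces.

\begin{thm}[{\cite{N}, \cite[Thms.\ 1.1, 3.1]{Y2};
\cite[Thm.\ 1.1]{Y3} for any $k$}]\label{thm:input}
Let $v$ be a primitive Mukai vector of positive rank and $L$ a lift of
$c_1(v)$. Suppose that $\sq{v}>0$, or that $\sq{v}=0$ and \eqref{eq:iso}
holds. Then, for a general polarization, there is a Gieseker semi-stable
sheaf of type $(v,L)$.
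\end{thm}

We only need the consequence that a $\mu$-semi-stable sheaf of this type
exists. This holds for every ample $H$: apply the theorem in a chamber of the
ample cone whose closure contains $H$.

\vspace{1pc}

{\it Notation.}
A \emph{bundle} is a locally free sheaf. We write
$\varpi:\widetilde X\to X$ for the K3 cover, polarized by $\varpi^*H$, and
$\iota$ for its involution. The stack of $\mu$-stable bundles on $X$ with
Mukai vector $v$ is $\cB(v)$, and $\cB(v,L)$ is the open and closed substack
where the determinant is $L$. Dimensions of families are taken in the sense of
stacks, so that a single simple sheaf has dimension $-1$.

\subsection{Slope stability and families of sheaves}

For boundedness, openness of stability, Quot schemes and deformation theory we
refer to \cite{HL}, and to \cite{Ma} in positive characteristic.

\begin{defn}[{\cite{Y4}}]\label{defn:general}
$H$ is \emph{general} for $v$ if, in every $\mu$-semi-stable sheaf with Mukai
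vector $v$, each non-zero subsheaf $F$ of the same slope satisfies
$c_1(F)/\rk F=c_1(v)/\rk v$.
\end{defn}

A non-zero map between $\mu$-stable sheaves of the same slope is injective
with cokernel of finite length. It is an isomorphism if both are bundles, or
if they have the same Mukai vector. Let $E$ be $\mu$-stable. By Serre duality,
$\Ext^2(E,E)$ is $k$ if $E\cong E(K_X)$ and is $0$ otherwise, and
\begin{equation}\label{eq:ext}
\dim\Ext^1(E,E)=\sq{v(E)}+1+\dim\Ext^2(E,E).
\end{equation}
In particular $\sq{v(E)}\ge-2$. The bundle $E^{\vee\vee}$ is also
$\mu$-stable, and if $E^{\vee\vee}/E$ has length $d$, then
\begin{equation}\label{eq:hull}
v(E^{\vee\vee})=v(E)+d\varrho_X,\qquad
\sq{v(E^{\vee\vee})}=\sq{v(E)}-2d\rk E.
\end{equation}

\begin{lem}\label{lem:count}
\begin{enumerate}
\item[(1)] Each irreducible component of the stack of $\mu$-semi-stable
sheaves with Mukai vector $v$ has dimension at least $\sq{v}$.
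\item[(2)] Let $A$ and $B$ vary in bounded families of dimensions $d_1,d_2$
with Mukai vectors $v_1,v_2$. The extensions $0\to A\to E\to B\to0$ with
$\Hom(A,B(K_X))=0$ give a family of sheaves $E$ of dimension at most
$d_1+d_2+\langle v_1,v_2\rangle$.
\end{enumerate}
\end{lem}

\begin{proof}
(1) The versal deformation space of $E$ is cut out of a smooth germ of
dimension $\dim\Ext^1(E,E)$ by at most $\dim\Ext^2(E,E)$ equations.
Subtracting $\dim\operatorname{Aut}E$ gives the bound $-\chi(E,E)$.

(2) For fixed $A$ and $B$, the extensions form the stack
$[\Ext^1(B,A)/\Hom(B,A)]$. Its dimension is $-\chi(B,A)$, since
$\Ext^2(B,A)=0$.
\end{proof}

\begin{lem}\label{lem:sub}
Let $E_1\not\cong E_2$ be $\mu$-stable bundles of slope $\mu$ on $X$ or
$\widetilde X$. Let $A\subset E_1\oplus E_2$ be a subsheaf of slope at least
$\mu$ with $0<\rk A<\rk E_1+\rk E_2$. Then $A$ is a subsheaf of finite
colength in $E_1$ or in $E_2$.
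\end{lem}

\begin{proof}
Each of $A\cap E_1\subset E_1$ and $A/(A\cap E_1)\subset E_2$ is zero or has
slope $\mu$, so it is zero or has finite colength. By the assumption on the
rank, exactly one of them is zero. If it is the second, we are done.
If it is the first, then $A^{\vee\vee}\cong E_2$. The projection $A\to E_1$
extends to a map $E_2\to E_1$, so it vanishes.
\end{proof}

\section{The dimension of the stack of $\mu$-stable bundles}

In this section $H$ is any ample divisor. By Mukai \cite{Mu1}, the stack of
$\mu$-stable bundles on $\widetilde X$ with Mukai vector $f$, when non-empty,
is smooth of dimension $\sq{f}+1\ge-1$. The next lemma is well known
(\cite{T}, \cite{K1}).

\begin{lem}\label{lem:cover}
\begin{enumerate}
\item[(1)] Let $E$ be a $\mu$-stable bundle on $X$. If $E\cong E(K_X)$, then
$E$ is the push-forward of a $\mu$-stable bundle on $\widetilde X$.
Otherwise $\varpi^*E$ is $\mu$-stable.
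\item[(2)] Let $F$ be a $\mu$-stable bundle on $\widetilde X$. If
$F\cong\iota^*F$, then $F$ is the pull-back of a $\mu$-stable bundle on $X$.
Otherwise $\varpi_*F$ is $\mu$-stable.
\end{enumerate}
\end{lem}

\begin{proof}
Since $E$ and $F$ are simple, an isomorphism as in the statement can be
rescaled to have square the identity. It then makes $E$ a module over
$\varpi_*\cO_{\widetilde X}=\cO_X\oplus\cO_X(K_X)$, resp.\ is a descent datum
for $F$. The resulting bundle is $\mu$-stable, because $\varpi_*$ and
$\varpi^*$ are exact and multiply slopes by positive constants.

In the remaining cases, a destabilizing subsheaf $A$ would give
$\varpi_*A\subset E\oplus E(K_X)$, resp.\ $\varpi^*A\subset F\oplus\iota^*F$.
By Lemma \ref{lem:sub}, the double dual of this subsheaf is one of the two
summands. But its isomorphism class is invariant under $\otimes\,\cO_X(K_X)$,
resp.\ $\iota^*$, a contradiction.
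\end{proof}

\begin{defn}
Put $\epsilon(v)=1$ if $\sq{v}=-2$, or if $\sq{v}=0$ and $\ell(v)$ is even.
Put $\epsilon(v)=0$ otherwise.
\end{defn}

\begin{lem}\label{lem:dim}
We have $\dim\cB(v)\le\sq{v}+\epsilon(v)$. Moreover, suppose that $\sq{v}=0$
and that $E\cong E(K_X)$ for all $E$ in some irreducible component of
$\cB(v,L)$. Then $\varpi^*v=2v(F)$ for a $\mu$-stable bundle $F$ on
$\widetilde X$, the number $\ell(v)$ is even, and
$L\equiv\frac{\rk v}{2}K_X\bmod 2\NS(X)$.
\end{lem}

\begin{proof}
Let $\cZ$ be an irreducible component of $\cB(v,L)$. If it contains a bundle
$E\not\cong E(K_X)$, then $\cB(v,L)$ is smooth of dimension $\sq{v}$ at $E$.

Otherwise every member of $\cZ$ is $\varpi_*F$ with $F$ $\mu$-stable. So
$\rk v$ and $\sq{v}$ are even, and $\dim\cZ\le\sq{v}+1$ by \eqref{eq:ext}.
Put $f=v(F)$ and $\delta=c_1(F)-\iota^*c_1(F)$. Then
\[
2f=\varpi^*v+(0,\delta,0),\qquad 4\sq{f}=2\sq{v}+(\delta^2).
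\]
The class $\delta$ lies in the negative definite lattice $(\varpi^*H)^\perp$,
and $\sq{f}\ge-2$, so only finitely many $f$ occur. For one of them we must
have $\sq{v}\le\dim\cZ\le\sq{f}+1$. By parity $\sq{v}\le\sq{f}$, that is,
\[
2\sq{v}\le(\delta^2)\le0.
\]
Hence $\sq{v}=-2$, or $\sq{v}=0$ and $\delta=0$. In the second case
$\varpi^*v=2f$, and $\det F$ is $\iota$-invariant, so it is the pull-back of
some $D\in\NS(X)$. Then
\begin{equation}\label{eq:det}
\det\varpi_*F=\operatorname{Nm}(\det F)\otimes
(\det\varpi_*\cO_{\widetilde X})^{\otimes\rk F}=\cO_X(2D+(\rk F)K_X).
\end{equation}
This gives the congruence for $L$. Writing $v=(n,c_1,\frac s2)$, we have
$c_1=2D$ and $(n,\varpi^*c_1,s)=\varpi^*v=2f$, so $\ell(v)$ is even.
In both cases $\epsilon(v)=1$.
\end{proof}

\subsection{Isotropic vectors on the K3 cover}

The following fact goes back to Mukai \cite{Mu2}. We use it only to show that
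\eqref{eq:iso} is necessary.

\begin{lem}\label{lem:K3}
If $F$ is a $\mu$-stable bundle on a K3 surface and $\sq{v(F)}=0$, then $v(F)$
is primitive.
\end{lem}

\begin{proof}
Write $v(F)=mf$ with $f$ primitive. Since $\mu$-stability is an open condition
on the polarization, we may take the polarization general for $f$. The moduli
space $M$ of stable sheaves with vector $f$ is then a non-empty K3 surface,
and its twisted universal sheaf defines a derived equivalence (\cite{Mu2},
\cite{C}; see \cite{LO} and \cite[Thm.\ 6.1]{FHV} for arbitrary $k$).
If $m>1$, then for every $G\in M$ stability gives $\Hom(G,F)=\Ext^2(G,F)=0$,
and $\chi(G,F)=0$ gives $\Ext^1(G,F)=0$. So the transform of $F$ is zero,
which is absurd.
\end{proof}

\section{Existence of $\mu$-stable bundles}

\subsection{Two constructions}

In this subsection $H$ is still any ample divisor.

\begin{prop}\label{prop:sum}
Suppose that $v_1$ and $v_2$ have the same slope, that $\cB(v_1,L_1)$ and
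$\cB(v_2,L_2)$ are non-empty, and that
\[
\langle v_1,v_2\rangle>\epsilon(v_1)+\epsilon(v_2).
\]
Then $\cB(v_1+v_2,L_1+L_2)$ is non-empty.
\end{prop}

\begin{proof}
Choose $E_i\in\cB(v_i,L_i)$ with $E_2\not\cong E_1,E_1(K_X)$. This is
automatic if $v_1\ne v_2$. If $v_1=v_2$, then $\sq{v_2}>0$, so $\cB(v_2,L_2)$
has infinitely many points. Let $\cZ$ be an irreducible component through
$E_1\oplus E_2$ of the stack of $\mu$-semi-stable bundles. The determinant is
constant on $\cZ$. Suppose that no member of $\cZ$ is $\mu$-stable.

Then each member has a non-zero torsion free quotient of the same slope and
smaller rank. These quotients form a bounded family \cite[Lem.\ 1.7.9]{HL}.
So, over an irreducible atlas of $\cZ$, some component $T$ of the relative
Quot scheme is dominant and has such a quotient as its general point. Being
proper, $T$ maps onto the atlas. We get a flat family of exact sequences
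\[
0\to A_t\to G_t\to B_t\to0\qquad(t\in T)
\]
with $T$ irreducible, such that the $G_t$ sweep out $\cZ$, the general $B_t$
is torsion free, and $G_o=E_1\oplus E_2$ for some $o\in T$.

By Lemma \ref{lem:sub}, after exchanging the indices if necessary,
$A_o\subset E_1$ and $B_o=Q\oplus E_2$ with $Q=E_1/A_o$ of finite length.
The obstructions to extending the quotient $B_o\to E_2$ along the family $B_t$
lie in $\Ext^1(Q,E_2)$, which vanishes because $E_2$ is locally free. The
relative Quot scheme of the family $B_t$ is therefore smooth over $T$ at this
quotient. So the general $B_t$ has a subsheaf of the same finite length as
$Q$, and hence $Q=0$.

Thus $A_o=E_1$ and $B_o=E_2$. By openness and semi-continuity,
$A_t\in\cB(v_1)$, $B_t\in\cB(v_2)$ and $\Hom(A_t,B_t(K_X))=0$ for general $t$.
Lemmas \ref{lem:count} and \ref{lem:dim} give
\[
\sq{(v_1+v_2)}\le\dim\cZ\le
\sq{v_1}+\epsilon(v_1)+\sq{v_2}+\epsilon(v_2)+\langle v_1,v_2\rangle,
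\]
contrary to the hypothesis.
\end{proof}

\begin{prop}\label{prop:free}
If there is a $\mu$-stable sheaf of rank $n\ge2$ and of a given type, then
there is a $\mu$-stable bundle of that type.
\end{prop}

\begin{proof}
By \eqref{eq:hull} and induction, it is enough to show that
$\cB(u,L)\ne\emptyset$ implies $\cB(v,L)\ne\emptyset$, where $\rk u=n$ and
$v=u-\varrho_X$. Suppose that $\cB(v,L)=\emptyset$.

Let $\mathcal U$ be the stack of $\mu$-stable sheaves $E$ of type $(v,L)$ such
that $E^{\vee\vee}/E$ has length at most 1. This is an open condition. Indeed,
that length equals the length of $\mathcal{E}xt^1(E,\cO_X)$, the cokernel of
the dual of a two-term locally free resolution, and such resolutions exist in
families. The members of $\mathcal U$ are exactly the kernels of surjections
$F\to k_x$ with $F\in\cB(u,L)$ and $x\in X$. For fixed $F$ these quotients
form a $\mathbb P^{n-1}$-bundle $\mathbb P(F)$ over $X$. Hence
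\[
\sq{u}+2n=\sq{v}\le\dim\mathcal U\le\sq{u}+\epsilon(u)+n+1.
\]
This is a contradiction unless $n=2$ and $\epsilon(u)=1$, which we now assume.

Fix $F\in\cB(u,L)$. If $\sq{u}=0$ and $\ell(u)$ is even, a twist by a line
bundle makes $u=(2,0,0)$. Then $\chi(F)=1$, whereas $H^0(F)=H^2(F)=0$ by
$\mu$-stability. So $\sq{u}=-2$ and $\sq{v}=2$. For any $F'\in\cB(u,L)$, the
equality $\chi(F,F')=2$ forces both $\Hom(F,F')$ and $\Hom(F',F(K_X))$ to be
non-zero. Thus $F$ is the only member of $\cB(u,L)$, and there is an
isomorphism $\phi:F\to F(K_X)$.

Let $M$ be the moduli scheme of the sheaves in $\mathcal U$. Taking kernels
defines a surjective morphism $\mathbb P(F)\to M$. For $E=\ker(F\to k_x)$ we
have $\Hom(E,F)=\Hom(E,E)=k$. So the morphism is injective, and so is its
tangent map $\Hom(E,k_x)\to\Ext^1(E,E)$. Being proper, it identifies the
smooth threefold $\mathbb P(F)$ with $M_{\mathrm{red}}$.

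An isomorphism $E\cong E(K_X)$ extends to a multiple of $\phi$. So it exists
if and only if the kernel of $F\otimes k_x\to k_x$ is an eigenline of
$\phi_x$. The trace of $\phi$ lies in $H^0(\cO_X(K_X))=0$. Since $\phi_x$ is
invertible and $\operatorname{char}k\ne2$, it has exactly two eigenlines.
By \eqref{eq:ext}, $(\dim\Ext^1(E,E),\dim\Ext^2(E,E))$ is $(4,1)$ at these two
points of each fiber of $\mathbb P(F)$, and $(3,0)$ elsewhere. So $M$ is
generically smooth and has at worst hypersurface singularities, and is
therefore reduced. Then $M=\mathbb P(F)$ is a smooth threefold with a
4-dimensional tangent space, a contradiction.
\end{proof}

From now on, $v$, $L$ and $H$ are as in Theorem \ref{thm:main}. Its last
assertion follows from Proposition \ref{prop:free}.

\subsection{Case A}\label{subsect:A}

Here $r\ge2$, since a line bundle is stable and its Mukai vector has square
$-1$. Every $\mu$-stable sheaf with a Mukai vector $u=(l'r,l'\xi,a)$ satisfies
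\begin{equation}\label{eq:nonneg}
\sq{u}\ge0.
\end{equation}
Indeed, $\sq{u}=l'(l'(\xi^2)-2ra)$ is divisible by $l'$, and by 4 if $l'=2$.
So the values $-1$ and $-2$ could occur only for $l'=1$, which case A
excludes.

For Mukai vectors $v_i=(l_ir,l_i\xi,a_i)$ with $l_i>0$, a direct computation
gives
\begin{equation}\label{eq:pairing}
\frac{\sq{(v_1+v_2)}}{l_1+l_2}
=\frac{\sq{v_1}}{l_1}+\frac{\sq{v_2}}{l_2},\qquad
\langle v_1,v_2\rangle
=\frac{l_2}{2l_1}\sq{v_1}+\frac{l_1}{2l_2}\sq{v_2}.
\end{equation}
If $\sq{v_2}=0$, then $\langle v_1,v_2\rangle=r(l_1a_2-l_2a_1)$. This is a
multiple of $r$, because $a_i\in\frac{l_ir}{2}+\ZZ$.

Assume that $\sq{v}>0$; for $\sq{v}=0$ see Subsection \ref{subsect:iso}.
Theorem \ref{thm:input} applies to the primitive part of $v$ with either
determinant. Taking a direct sum, we get a $\mu$-semi-stable sheaf of type
$(v,L)$. Since $H$ is general, its Jordan--H\"older factors for
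$\mu$-stability have vectors of the form $v_i=(l_ir,l_i\xi,a_i)$. They have
rank at least 2, so Proposition \ref{prop:free} gives a decomposition
\[
(v,L)=\sum_{i=1}^t(v_i,L_i),\qquad v_i=(l_ir,l_i\xi,a_i),\qquad
\cB(v_i,L_i)\ne\emptyset.
\]
Take such a decomposition with $t$ minimal, and suppose that $t\ge2$. By
\eqref{eq:pairing} we may assume that $\sq{v_1}>0$. Then $\epsilon(v_1)=0$,
and $\langle v_1,v_2\rangle>0$ by \eqref{eq:nonneg} and \eqref{eq:pairing}.
If $\epsilon(v_2)=1$, then $\sq{v_2}=0$, so $\langle v_1,v_2\rangle\ge r\ge2$.
In either case Proposition \ref{prop:sum} merges the first two terms, which
contradicts minimality. Hence $t=1$ and $\cB(v,L)\ne\emptyset$.

\subsection{Cases B and C}

Let $E_0$ be a stable sheaf with Mukai vector $v_0=(r,\xi,a)$ and
$\sq{v_0}=-c$, where $c=1$ in case B and $c=2$ in case C. Write
$v=lv_0-b\varrho_X$ with $b\in\ZZ$, and put
\[
v_j=jv_0-b\varrho_X,\qquad L_j=L-(l-j)\det E_0\qquad(1\le j\le l).
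\]
Then $(v_l,L_l)=(v,L)$ and
\begin{equation}\label{eq:vj}
\sq{v_j}=j(2rb-cj),\qquad\langle v_j,v_0\rangle=rb-cj.
\end{equation}
The hypothesis $\sq{v}\ge0$ gives $b\ge1$. The condition $\sq{v}\ge cl^2$ of
the theorem becomes
\begin{equation}\label{eq:BC}
rb\ge cl.
\end{equation}

By adding $E_0^{\oplus(l-j)}$ to a $\mu$-semi-stable sheaf with vector $v_j$,
we see that $H$ is general for each $v_j$. Since $\gcd(r,\xi)=1$, every
$\mu$-semi-stable sheaf with vector $v_1$ is $\mu$-stable. This applies to a
subsheaf of colength $b$ in $E_0$, so $E_0$ is $\mu$-stable. It is a bundle,
since otherwise \eqref{eq:hull} would give $\sq{v(E_0^{\vee\vee})}<-2$.

\smallskip
{\it Necessity.}
If $l=1$, then \eqref{eq:BC} holds because $b\ge1$ and $r\equiv c\bmod2$.
Let $l\ge2$ and let $E$ be $\mu$-stable with vector $v$. Since
$\rk E\ne\rk E_0$, we have $\Hom(E_0,E)=\Hom(E,E_0(K_X))=0$. Hence
$rb-cl=-\chi(E_0,E)\ge0$.

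\smallskip
{\it Sufficiency.}
Assume \eqref{eq:BC}. By \eqref{eq:vj}, $\sq{v_j}>0$ for $1\le j\le l$, and
\[
\langle v_j,v_0\rangle\ge c>c-1=\epsilon(v_j)+\epsilon(v_0)
\qquad(1\le j<l).
\]
By Proposition \ref{prop:sum}, $\cB(v_j,L_j)\ne\emptyset$ implies
$\cB(v_{j+1},L_{j+1})\ne\emptyset$. It remains to start the induction.

If $r\ge2$, Theorem \ref{thm:input} gives a $\mu$-semi-stable, hence
$\mu$-stable, sheaf of type $(v_1,L_1)$. So $\cB(v_1,L_1)\ne\emptyset$ by
Proposition \ref{prop:free}.

If $r=1$, we may twist so that $E_0=\cO_X$. Then $L_j=L\in\{0,K_X\}$ for all
$j$. Let $W\subset X$ consist of $b$ distinct points. For $l=1$ the sheaf
$I_W(L)$ is the one required. For $l\ge2$ we have $b\ge2$, and we start at
$j=2$. A non-zero section of $\cO_X(L+K_X)$ vanishes nowhere, so $W$ has the
Cayley--Bacharach property. By Serre's construction \cite[Thm.\ 5.1.1]{HL},
there is a locally free extension
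\[
0\to\cO_X\to E\to I_W(L)\to0.
\]
It is $\mu$-semi-stable of type $(v_2,L)$. So the stack of $\mu$-semi-stable
bundles of this type has dimension at least $\sq{v_2}=4(b-1)$. Since $H$ is
general, a member which is not $\mu$-stable is an extension of
$B=I_{W'}\otimes A'$ by $A$, where $A$ and $A'$ are numerically trivial line
bundles and $W'$ has length $b$. As $\Hom(A,B(K_X))=0$, Lemma
\ref{lem:count} bounds the dimension of this locus by
\[
-1+(2b-1)+(b-1)=3(b-1)<4(b-1).
\]
Hence $\cB(v_2,L)\ne\emptyset$.

\subsection{Case A with $v$ isotropic}\label{subsect:iso}

Assume that $\sq{v}=0$. By \eqref{eq:hull} and \eqref{eq:nonneg}, a
$\mu$-stable sheaf with vector $v$ is a bundle.

\smallskip
{\it Necessity.}
Let $\cZ$ be an irreducible component of $\cB(v,L)$. If it contains a bundle
$E\not\cong E(K_X)$, then $\varpi^*E$ is $\mu$-stable. By Lemma \ref{lem:K3},
$\varpi^*v$ is primitive. As it is divisible by $\ell(v)$, we get $\ell(v)=1$.
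Otherwise, Lemmas \ref{lem:dim} and \ref{lem:K3} show that $\varpi^*v$ is
twice a primitive vector, that $\ell(v)$ is even, and that
$L\equiv\frac{\rk v}{2}K_X\bmod2\NS(X)$. So \eqref{eq:iso} holds.

\smallskip
{\it Sufficiency.}
Assume \eqref{eq:iso}. If $v$ is primitive, Theorem \ref{thm:input} gives a
$\mu$-semi-stable sheaf of type $(v,L)$. By \eqref{eq:nonneg} and
\eqref{eq:pairing}, the vectors $(l_ir,l_i\xi,a_i)$ of its Jordan--H\"older
factors are isotropic, hence proportional to $v$. So there is only one factor,
and the sheaf is $\mu$-stable.

If $v$ is not primitive, then $v=2w$ with $\ell(w)=1$. The rank of $w$ is even
because $\sq{w}=0$. So \eqref{eq:iso} says that $L=2D$, where $D$ is either
lift of $c_1(w)$. Taking direct sums shows that $H$ is general for $w$, so
$\cB(w)\ne\emptyset$ by the primitive case. By Lemma \ref{lem:dim}, $\cB(w)$
has dimension 0 and contains a bundle $E\not\cong E(K_X)$. The stack of
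$\mu$-stable bundles on $\widetilde X$ with vector $\varpi^*w$ contains
$\varpi^*E$, so it has dimension 1. Hence it has a member $F$ which is not
pulled back from $\cB(w)$. By Lemma \ref{lem:cover} (2), $\varpi_*F$ is
$\mu$-stable. Its Mukai vector is $2w=v$, and its determinant is $2D=L$ by
\eqref{eq:det}. This completes the proof of Theorem \ref{thm:main}. \qed

\end{document}
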